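\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hur}{\mathrm{Hur}}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary count of meromorphic differentials on $\CP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Buryak and Rossi on the number of meromorphic differentials on $\CP^1$ with prescribed orders and vanishing residues. For differentials with one zero and two unconstrained residues, we show that the answer $n!\prod(d_i-1)$ is the B\'ezout number of $n$ orthogonality relations on $(\CP^1)^n$, a system with no extraneous and no multiple solutions. For residueless differentials with two zeros, we read the answer from a graph on the sphere and match it with the coefficients of the dispersionless KP hierarchy and with weight multiplicities of $\SL_2(\mbC)$. The proofs use neither compactified moduli spaces of differentials nor flat geometry.
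\end{abstract}


\maketitle

\section{Introduction}

A meromorphic differential on $\CP^1$ is determined up to a scalar by its divisor. Once the orders of the zeros and poles are fixed, the vanishing of a residue is therefore an algebraic equation on their positions. There are two basic situations in which these equations have finitely many solutions modulo $\PGL(2,\mbC)$. In the terminology of Buryak and Rossi~\cite{BR24}, a differential is of the \emph{first type} if it has two zeros and all its residues vanish. It is of the \emph{second type} if it has one zero and the residues are required to vanish at all poles but two. The two families are counted in \cite[Theorems~3.2 and~4.1]{BR24}. We reprove both theorems in full.

\medskip

For the first type, the theorem identifies the count with a Hurwitz number, a coefficient of the dispersionless KP hierarchy, a weight multiplicity and a coefficient of an explicit polynomial. The proof in~\cite{BR24} passes from geometry to algebra through a theorem of~\cite{BRZ21} relating residueless differentials of all genera to the KP hierarchy. One can use instead the gluing of half-planes of Chen and Chen~\cite{CC19}, or the enumeration of triples of permutations of Chen, M\"oller, Sauvaget and Zagier~\cite[Proposition~2.1]{CMSZ20}. Our proof is a shortening of this last route. It arrives at the same combinatorial data, but reads them directly from a dessin d'enfant.

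\medskip

The main new argument concerns the second type. This count was obtained by Chen and Chen~\cite{CC19} and by Gendron and Tahar~\cite{GT22}, who classified the corresponding translation surfaces. In~\cite{BR24} it is deduced from a seven-term recursion, which comes from the boundary of the space of multiscale differentials and involves the numbers of the first type. Chen and Prado~\cite{CP23} treat arbitrary residues by intersection theory on compactified strata, and also include a short proof of this case. Here we rewrite the residue conditions as the vanishing of $n$ moments of a polynomial on $[0,1]$. A single degree count shows that these equations have no extraneous and no multiple solutions in $(\CP^1)^n$, and the formula is then B\'ezout's theorem. There is no surface to construct, no recursion, and no distinction between simple and higher order poles.

\medskip

The closest earlier work in method is that of Sugiyama~\cite{Sug17} for simple poles and of Das~\cite{Das26} for poles of any order. Das obtains equations by correcting a logarithmic differential by an exact one, as we do in Section~\ref{section:lemma}. Both authors prescribe nonzero residues and apply B\'ezout's theorem in a projective space, where vanishing partial sums of residues give solutions with colliding poles that have to be subtracted. What is new here, to our knowledge, is that for the second type the product of projective lines leaves nothing to subtract.

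\medskip

\section{Main definitions}

Let $A=(a_1,\ldots,a_k)\in\mbZ^k$ and $B=(b_1,\ldots,b_n)\in\mbZ_{\le-2}^n$ have total sum $-2$. To pairwise distinct points $z_1,\ldots,z_{k+n}\in\CP^1$ we attach the differential
$$
\omega=\prod_{i=1}^k(z-z_i)^{a_i}\prod_{j=1}^n(z-z_{k+j})^{b_j}\,dz,
$$
where the factor of a point at infinity is omitted. We write $\cH_0(A;B)$ for the set of $\PGL(2,\mbC)$-orbits of ordered tuples $(z_1,\ldots,z_{k+n})$ such that $\omega$ has zero residue at each of $z_{k+1},\ldots,z_{k+n}$.

\begin{example}\label{example:one pole}
Consider $\cH_0(d,-1,-1;-d)$ with $d\ge2$, and take $\omega=\frac{dz}{z(z-1)(z-u)^d}$. The residue at $u$ vanishes when those at $0$ and $1$ cancel, that is, when $(1-u)^d=(-u)^d$. This gives $d-1$ points $u=1/(1-\zeta)$, where $\zeta^d=1$ and $\zeta\ne1$. The same equation can be written as
$$
\int_0^1(z-u)^{d-1}dz=0,
$$
and it is this form that we generalize in Section~\ref{section:second}.
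\end{example}

\medskip

\section{Differentials of the first type}

Everything in this section will be expressed through the polynomials
$$
S_c(\xi,\eta):=\sum_{\substack{r,s\ge1\\ r+s=c}}\xi^r\eta^s,\qquad c\ge2.
$$

\subsection{Hurwitz numbers}\label{section:Hurwitz}

Let $v_0,v_1,v_\infty$ be tuples of positive integers. Consider connected coverings $f\colon C\to\CP^1$ of degree $d$ with distinct labeled points over $0,1,\infty$, whose multiplicities are the entries of $v_0,v_1,v_\infty$, and with no ramification at any other point. Isomorphisms are required to preserve the labels. The number $\Hur_d(v_0,v_1,v_\infty)$ counts the isomorphism classes of such coverings with weights $1/|\mathrm{Aut}|$.

\medskip

We use Riemann's existence theorem in the following standard form \cite[Chapters~1 and~2]{LZ04}. The assignment $f\mapsto f^{-1}([0,1])$ identifies coverings $\CP^1\to\CP^1$ of degree $d$ branched at most over $0,1,\infty$, up to isomorphism, with connected bicolored graphs with $d$ edges on the sphere, up to orientation preserving homeomorphism. A point of multiplicity $m$ over $0$ or $1$ becomes a black or white vertex of degree $m$, respectively. A pole of order $m$ becomes a face with $2m$ sides. Labels of points become labels of vertices and faces.

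\medskip

\subsection{The dispersionless KP hierarchy}

Let $\lambda=p+\sum_{i\ge1}f_ip^{-i}$. For a Laurent series $U$ in $p^{-1}$, denote by $U_+$ its polynomial part and by $\res U\,dp$ the coefficient of $p^{-1}$. The residue of a form does not change if it is computed in the variable $\lambda$ instead of $p$. The dispersionless KP hierarchy consists of the flows
$$
\frac{\partial\lambda}{\partial T_j}=\{(\lambda^j)_+,\lambda\},\qquad \{U,V\}:=\partial_pU\,\partial_xV-\partial_xU\,\partial_pV.
$$
Since $\{U,V\}=\partial_p(U\partial_xV)-\partial_x(U\partial_pV)$, in the coordinates $w_i:=\res\lambda^i\,dp$ the flows become
$$
\frac{\partial w_i}{\partial T_j}=\partial_xR_{i,j},\qquad R_{i,j}:=-\res\,(\lambda^j)_+\,d(\lambda^i),\qquad i,j\ge1.
$$

The next lemma is the classical relation between Faber polynomials and Grunsky coefficients. See~\cite{Teo03} for its role in the KP hierarchy; it is also used in~\cite{BR24}. We include the classical proof.

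\begin{lemma}\label{lemma:Grunsky}
The following identity holds:
\begin{equation}\label{eq:Grunsky}
\sum_{i,j\ge1}\frac{R_{i,j}}{ij}\,\xi^i\eta^j=\log\bigg(1+\sum_{k\ge1}\frac{w_k}{k}S_{k+1}(\xi,\eta)\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Let $p(\lambda)=\lambda+O(\lambda^{-1})$ be the inverse series. From $w_k=\res\lambda^kp'(\lambda)\,d\lambda$ we get $p(\lambda)=\lambda-\sum_k\frac{w_k}{k}\lambda^{-k}$. So for $\xi=\lambda^{-1}$ and $\eta=\mu^{-1}$ the right-hand side of~\eqref{eq:Grunsky} is
$$
\log\frac{p(\mu)-p(\lambda)}{\mu-\lambda}=:\sum_{i,j\ge1}g_{i,j}\lambda^{-i}\mu^{-j}.
$$
Adding $\log(1-\lambda/\mu)$ gives an identity of power series in $\mu^{-1}$:
$$
\log\frac{p(\mu)-p(\lambda)}{\mu}=-\sum_{j\ge1}\frac{\mu^{-j}}{j}\bigg[\lambda^j-j\sum_{i\ge1}g_{i,j}\lambda^{-i}\bigg].
$$
Every coefficient on the left is a polynomial in $p=p(\lambda)$. Thus the bracket is a polynomial in $p$ that differs from $\lambda^j$ by $O(p^{-1})$, so it equals $(\lambda^j)_+$. Multiplying it by $-i\lambda^{i-1}d\lambda$ and taking the residue, we find $R_{i,j}=ij\,g_{i,j}$.
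\end{proof}

\medskip

\subsection{Representations of $\SL_2(\mbC)$}

Let $\rho_k:=\mathrm{Sym}^k\mbC^2$. For a representation $V$, let $V_{[m]}$ be the subspace on which $\mathrm{diag}(q,q^{-1})$ acts as $q^m$ for all $q\in\mbC^*$. The character $\sum_mq^m\dim V_{[m]}$ is multiplicative under tensor products. The basis of monomials shows that the character of $\rho_{c-2}$ is $S_c(q,q^{-1})$.

\medskip

\subsection{The main result}

\begin{theorem}[{\cite[Theorem~3.2]{BR24}}]\label{theorem:first}
Suppose that $a,b\ge0$, $n\ge1$, $c_1,\ldots,c_n\ge2$ and $\sum c_i=a+b+2$. Then the following five numbers coincide:
\begin{enumerate}
\item $|\cH_0(a,b;-c_1,\ldots,-c_n)|$;
\smallskip
\item $\Hur_{\sum c_i-n}((a+1),(b+1),(c_1-1,\ldots,c_n-1))$;
\smallskip
\item $\displaystyle(-1)^{n+1}\frac{\prod_i(c_i-1)}{(a+1)(b+1)}\left.\frac{\partial^nR_{a+1,b+1}}{\partial w_{c_1-1}\cdots\partial w_{c_n-1}}\right|_{w_1=w_2=\cdots=0}$;
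\smallskip
\item $(n-1)!\,\dim\big(\bigotimes_{i=1}^n\rho_{c_i-2}\big)_{[a-b]}$;
\smallskip
\item $\displaystyle(n-1)!\,\Coef_{t^{a+1}}\prod_{i=1}^n\frac{t-t^{c_i}}{1-t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that they all equal $(n-1)!\,M$, where $M:=\Coef_{\xi^{a+1}\eta^{b+1}}\prod_iS_{c_i}(\xi,\eta)$ is the number of solutions in positive integers of
\begin{equation}\label{eq:margins}
r_i+s_i=c_i\quad(1\le i\le n),\qquad \sum r_i=a+1,\qquad\sum s_i=b+1.
\end{equation}

The product $\prod_iS_{c_i}$ is homogeneous of degree $a+b+2$, so the substitutions $(\xi,\eta)=(q,q^{-1})$ and $(\xi,\eta)=(t,1)$ settle (4) and (5). The derivative in (3), applied to the right-hand side of~\eqref{eq:Grunsky}, gives $(-1)^{n-1}(n-1)!\prod_i\frac{S_{c_i}}{c_i-1}$. This settles (3).

\medskip

Next we compare (1) and (2). Put $d:=\sum(c_i-1)=a+b+2-n$. A covering $f$ counted in~(2) has genus $0$ by the Riemann--Hurwitz formula, and weight $1$ because it has at least three labeled points. Its differential $df$ defines an element of the set in (1). Conversely, a differential counted in (1) has a rational primitive of degree $d$. This primitive takes different values at $z_1$ and $z_2$, since $(a+1)+(b+1)>d$. A unique affine change of the target sends these values to $0$ and $1$. Hence (1)$\,=\,$(2).

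\medskip

It remains to count the graphs $f^{-1}([0,1])$. They have a black vertex $z_1$ of degree $a+1$ and a white vertex $z_2$ of degree $b+1$, and all other vertices have degree $1$. By connectedness every edge meets $z_1$ or $z_2$. So exactly $(a+1)+(b+1)-d=n$ edges join $z_1$ to $z_2$, and the other edges are pendant. These $n$ edges cut the sphere into $n$ lunes, one for each face. The picture shows a graph with $a=4$, $b=5$ and $(c_1,c_2,c_3)=(3,4,4)$.
\begin{center}
\begin{tikzpicture}
\draw (0,0) ellipse (2.4 and 1.2);
\draw (-2.4,0)--(2.4,0);
\draw (-1.4,0.5)--(-2.4,0)--(-1.4,-0.5);
\draw (2.4,0)--(1.4,-0.5);
\draw (3.3,0.65)--(2.4,0)--(3.3,-0.65);
\fill (-2.4,0) circle (3pt);
\fill (1.4,-0.5) circle (2.2pt);
\fill (3.3,0.65) circle (2.2pt);
\fill (3.3,-0.65) circle (2.2pt);
\filldraw[fill=white] (2.4,0) circle (3pt);
\filldraw[fill=white] (-1.4,0.5) circle (2.2pt);
\filldraw[fill=white] (-1.4,-0.5) circle (2.2pt);
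\node at (-2.85,0) {$z_1$};
\node at (3.1,0) {$z_2$};
\node at (0,0.6) {$1$};
\node at (0,-0.6) {$2$};
\node at (-2.6,1) {$3$};
\end{tikzpicture}
\end{center}
If the face labeled $i$ contains $r_i-1$ pendant edges at $z_1$ and $s_i-1$ at $z_2$, then it has $2(r_i+s_i-1)$ sides. The conditions on the faces and on the two vertices are therefore exactly~\eqref{eq:margins}. Any solution of~\eqref{eq:margins}, together with any cyclic order of the $n$ labeled lunes around $z_1$, comes from exactly one graph. So there are $(n-1)!\,M$ graphs.
\end{proof}

\begin{remark}
The integration step and the comparison of (3), (4) and (5) follow~\cite{BR24}. The data~\eqref{eq:margins} occur in~\cite{CC19} as angles between saddle connections, and in~\cite{CMSZ20} as distances between the $n$ common elements of two cycles. On the sphere there is no need to label the sheets or to determine the relative order of the common elements in the two cycles.
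\end{remark}

\medskip

\section{Differentials of the second type}\label{section:second}

This section is independent of the previous one. We use B\'ezout's theorem for a product of projective lines \cite[Chapter~4, Section~2.1]{Sha13}: if $n$ forms of multidegree $(m_1,\ldots,m_n)$ on $(\CP^1)^n$ have an invertible Jacobian matrix, in local coordinates, at every common zero, then the number of common zeros is
\begin{equation}\label{eq:Bezout}
(m_1H_1+\cdots+m_nH_n)^n=n!\,m_1\cdots m_n.
\end{equation}
Here $H_i$ is the pull-back of the class of a point from the $i$-th factor.

\begin{theorem}[{\cite{CC19,GT22}, \cite[Theorem~4.1]{BR24}}]\label{theorem:second}
Suppose that $a,n\ge0$, $b,c\ge1$, $d_1,\ldots,d_n\ge2$ and $b+c+\sum d_i=a+2$. Then
$$
|\cH_0(a,-b,-c;-d_1,\ldots,-d_n)|=n!\prod_{i=1}^n(d_i-1).
$$
\end{theorem}

\begin{proof}
Move the first three marked points to $\infty,0,1$. For $n=0$ nothing is left to choose, so let $n\ge1$. We have to count the tuples of distinct points $z_1,\ldots,z_n\in\mbC\setminus\{0,1\}$ such that
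\begin{equation}\label{eq:omega}
\frac{dz}{z^b(z-1)^c\prod_{i=1}^n(z-z_i)^{d_i}}
\end{equation}
has zero residue at every $z_i$. Call a polynomial $Q\in\mbC[z]$ \emph{$m$-orthogonal} if $\int_0^1Qh\,dz=0$ for all polynomials $h$ of degree less than $m$. The following lemma is proved in Section~\ref{section:lemma}.

\begin{lemma}\label{lemma:moments}
Let $Q$ be a nonzero polynomial with exactly $r\ge0$ distinct roots $y_1,\ldots,y_r$ in $\mbC\setminus\{0,1\}$, and put $D:=z(z-1)\prod_{i=1}^r(z-y_i)$. Then:
\begin{enumerate}
\item[(i)] $Q$ is not $m$-orthogonal for any $m>r$;
\item[(ii)] $Q$ is $r$-orthogonal if and only if $\frac{dz}{QD}$ has zero residue at each of $y_1,\ldots,y_r$.
\end{enumerate}
\end{lemma}

For arbitrary points $z_i=[u_i:v_i]\in\CP^1$, consider the nonzero polynomial
$$
Q(z):=z^{b-1}(z-1)^{c-1}\prod_{i=1}^n(v_iz-u_i)^{d_i-1}.
$$
It is $n$-orthogonal when
\begin{equation}\label{eq:system}
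\int_0^1Q(z)\,z^k\,dz=0,\qquad k=0,\ldots,n-1.
\end{equation}
These are $n$ equations of multidegree $(d_1-1,\ldots,d_n-1)$ on $(\CP^1)^n$. At any solution, $Q$ has at least $n$ distinct roots in $\mbC\setminus\{0,1\}$ by~(i). So the $z_i$ are distinct and differ from $0,1,\infty$. For such tuples we may take $v_i=1$ and $u_i=z_i$, and then $\frac{dz}{QD}$ is the differential~\eqref{eq:omega}. By~(ii), the solutions of~\eqref{eq:system} in $(\CP^1)^n$ are exactly the tuples that we want to count.

\medskip

By~\eqref{eq:Bezout}, it remains to check that the Jacobian matrix is invertible at each solution. Fix a solution $(z_1,\ldots,z_n)$ and form the polynomials
$$
Q_i:=\frac{Q}{z-z_i},\qquad h_j:=\prod_{l\ne j}(z-z_l),\qquad 1\le i,j\le n.
$$
The $h_j$ are a basis of the polynomials of degree less than $n$, so we may use these fixed polynomials in~\eqref{eq:system} in place of the monomials $z^k$. The derivative of the $j$-th equation in the $i$-th variable is then
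$$
-(d_i-1)\int_0^1Q_ih_j\,dz.
$$
For $j\ne i$ it vanishes, because $Q_ih_j$ is $Q$ times a polynomial of degree $n-2$. Suppose that it also vanishes for $j=i$. Then $Q_i$ is orthogonal to all of $h_1,\ldots,h_n$, and by~\eqref{eq:system} it is orthogonal to $(z-z_i)z^{n-1}$ as well. So $Q_i$ is $(n+1)$-orthogonal. This contradicts~(i), since $Q_i$ has at most $n$ distinct roots in $\mbC\setminus\{0,1\}$. Hence the Jacobian matrix is diagonal with nonzero diagonal entries.
\end{proof}

\begin{example}
Let $d_1=\cdots=d_n=2$. Then~\eqref{eq:system} says that $\prod(z-z_i)$ is the monic Jacobi polynomial of degree $n$ for the weight $z^{b-1}(1-z)^{c-1}$ on $[0,1]$. The $n!$ solutions are the orderings of its roots.
\end{example}

\begin{remark}
When all $d_i$ are even, equations~\eqref{eq:system} are known in numerical analysis as the conditions of $\sigma$-orthogonality. Their real solutions are the nodes of Gaussian quadrature formulas with multiple nodes, see e.g.~\cite{MS02}. Barrow~\cite{Bar78} proved the uniqueness of the ordered real solution by combining a Jacobian computation with the topological degree. The proof above can be viewed as a complex counterpart of that argument. Bounds in the spirit of Lemma~\ref{lemma:moments}(i), for solutions of linear differential equations, are studied in~\cite{BB13}.
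\end{remark}

\medskip

\section{Proof of Lemma~\ref{lemma:moments}}\label{section:lemma}

We use the classical construction of Pad\'e approximants to the logarithm. Put $N:=\deg Q$ and, for large $|z|$,
$$
L(z):=\int_0^1\frac{dt}{z-t}=\log\frac{z}{z-1},\qquad P(z):=\int_0^1\frac{Q(z)-Q(t)}{z-t}\,dt,\qquad F:=L-\frac PQ.
$$
Then $P$ is a polynomial, and
\begin{equation}\label{eq:expansion}
Q(z)F(z)=\int_0^1\frac{Q(t)}{z-t}\,dt=\sum_{j\ge0}z^{-j-1}\int_0^1Q(t)\,t^j\,dt.
\end{equation}
Let $k$ be the least index with $\int_0^1Q(t)t^k\,dt\ne0$. It exists because $\int_0^1Q\overline Q\,dt>0$. By definition, $Q$ is $m$-orthogonal if and only if $m\le k$.

\medskip

By~\eqref{eq:expansion}, the function $F'$ vanishes at infinity to order exactly $N+k+2$. Since $L'=\frac1z-\frac1{z-1}$, and $D$ vanishes at $0$, at $1$ and at every root of $Q$, the function
$$
W:=QDF'=QDL'-DP'+P\,\frac{DQ'}{Q}
$$
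is a polynomial. It is nonzero, and
$$
\deg W=N+(r+2)-(N+k+2)=r-k.
$$
Thus $k\le r$, which proves~(i).

\medskip

If $k=r$, then $W$ is a nonzero constant. So $\omega:=\frac{dz}{QD}$ is a constant multiple of $dL-d(P/Q)$, which has no residues outside $\{0,1\}$.

\medskip

Conversely, suppose that $\omega$ has zero residue at every $y_i$. As $\omega$ is regular at infinity, its residues at $0$ and $1$ are $\gamma$ and $-\gamma$ for some $\gamma\in\mbC$. The order of each pole of $\omega$ exceeds by one the multiplicity of that point as a root of $Q$. Integrating the partial fraction decomposition, we therefore get a primitive
$$
G=\gamma L-\frac{P_1}{Q},\qquad P_1\in\mbC[z],\qquad G(\infty)=0.
$$
From $G'=1/(QD)$ we have $G=O(z^{-N-r-1})$. Together with~\eqref{eq:expansion}, this shows that the polynomial $\gamma P-P_1=QG-\gamma QF$ tends to $0$ at infinity, so it is zero. Hence $G=\gamma F$ and $\gamma W=QDG'=1$. This gives $k=r$ and proves~(ii).\qed

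\medskip

\begin{thebibliography}{CMSZ20}

\bibitem[Bar78]{Bar78} D.~L.~Barrow, \emph{On multiple node Gaussian quadrature formulae}, Math. Comp. \textbf{32} (1978), 431--439.

\bibitem[BB13]{BB13} D.~Batenkov, G.~Binyamini, \emph{Moment vanishing of piecewise solutions of linear ODEs}, arXiv:1302.0991.

\bibitem[BR24]{BR24} A.~Buryak, P.~Rossi, \emph{Counting meromorphic differentials on $\CP^1$}, Lett. Math. Phys. \textbf{114} (2024), arXiv:2304.09557.

\bibitem[BRZ21]{BRZ21} A.~Buryak, P.~Rossi, D.~Zvonkine, \emph{Moduli spaces of residueless meromorphic differentials and the KP hierarchy}, arXiv:2110.01419.

\bibitem[CC19]{CC19} D.~Chen, Q.~Chen, \emph{Principal boundary of moduli spaces of abelian and quadratic differentials}, Ann. Inst. Fourier \textbf{69} (2019), arXiv:1611.01591.

\bibitem[CMSZ20]{CMSZ20} D.~Chen, M.~M\"oller, A.~Sauvaget, D.~Zagier, \emph{Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. \textbf{222} (2020), arXiv:1901.01785.

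\bibitem[CP23]{CP23} D.~Chen, M.~Prado, \emph{Counting differentials with fixed residues}, arXiv:2307.04221.

\bibitem[Das26]{Das26} S.~Das, \emph{Fixed-residue differentials and collision diagonals in positive characteristic}, arXiv:2612.42858.

\bibitem[GT22]{GT22} Q.~Gendron, G.~Tahar, \emph{Isoresidual fibration and resonance arrangements}, Lett. Math. Phys. \textbf{112} (2022), arXiv:2007.14872.

\bibitem[LZ04]{LZ04} S.~K.~Lando, A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, Encyclopaedia of Mathematical Sciences \textbf{141}, Springer, 2004.

\bibitem[MS02]{MS02} G.~V.~Milovanovi\'c, M.~M.~Spalevi\'c, \emph{Quadrature formulae connected to $\sigma$-orthogonal polynomials}, J. Comput. Appl. Math. \textbf{140} (2002), 619--637.

\bibitem[Sha13]{Sha13} I.~R.~Shafarevich, \emph{Basic algebraic geometry 1}, third edition, Springer, 2013.

\bibitem[Sug17]{Sug17} T.~Sugiyama, \emph{The moduli space of polynomial maps and their fixed-point multipliers}, Adv. Math. \textbf{322} (2017), 132--185.

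\bibitem[Teo03]{Teo03} L.-P.~Teo, \emph{Analytic functions and integrable hierarchies---characterization of tau functions}, Lett. Math. Phys. \textbf{64} (2003), arXiv:hep-th/0305005.

\end{thebibliography}

\end{document}
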